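\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand\depth{\operatorname{depth}}
\newcommand\edim{\operatorname{edim}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\tor{\operatorname{Tor}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\HH{\operatorname{H}}
\newcommand\sext{\widehat{\operatorname{Ext}}{\vphantom E}}
\newcommand\bext{\overline{\operatorname{Ext}}{\vphantom E}}
\newcommand\fm{{\mathfrak m}}
\newcommand\ma{{\mathcal A}}
\newcommand\mb{{\mathcal B}}
\newcommand\me{{\mathcal E}}
\newcommand\mi{{\mathcal I}}
\newcommand\mj{{\mathcal J}}
\newcommand\ml{{\mathcal L}}
\newcommand\mn{{\mathcal N}}
\newcommand\mo{{\mathcal O}}
\newcommand\ms{{\mathcal S}}
\newcommand\mt{{\mathcal T}}
\newcommand\mv{{\mathcal V}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
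\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{section}

\begin{document}
\title[A dichotomy for stable cohomology]{A dichotomy for the stable cohomology algebra of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue field $k$, neither regular nor a hypersurface. We prove that the stable cohomology algebra $\sext_R(k,k)$ has one of two forms. Either it is a split extension of $\ext_R(k,k)$ by a nilpotent ideal, or it is a purely infinite simple ring modulo a nilpotent ideal. The second case occurs exactly when some syzygy of $k$ is decomposable, and then one syzygy of $k$ is a direct summand of another. It follows that hypersurfaces are the only singular local rings with Noetherian stable cohomology. We also give generators and relations for the stable cohomology of every Golod ring. The proofs rest on an action of $\tor^R(k,k)$ on $\sext_R(k,k)$ that satisfies a Leibniz rule.
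\end{abstract}
\maketitle

\section*{Introduction}
Stable cohomology extends the Tate cohomology of finite groups to modules over any ring. It is due to Vogel, see \cite{goichot}, and an equivalent theory was constructed by Benson and Carlson \cite{BC}. For a commutative Noetherian local ring $(R,\fm,k)$ it yields a $\mathbb Z$-graded $k$-algebra and a homomorphism of algebras
\[
\iota:\me=\ext_R(k,k)\longrightarrow\sext_R(k,k)=\ms.
\]
The algebra $\ms$ is zero when $R$ is regular. Otherwise $\iota$ is injective, by a theorem of Martsinkovsky \cite{mart}.

The study of the multiplication of $\ms$ was started by Avramov and Veliche \cite{AV}. They showed that $\iota$ splits as a map of left $\me$-modules when $\depth\me\geq2$, and that it does not split for certain Golod rings. Ferraro \cite{F1} computed the cokernel of $\iota$ as a bimodule and deduced the structure of $\ms$ for Gorenstein rings with $\depth\me\geq2$. For a hypersurface, $\ms$ is a central localization of $\me$, by Buchweitz \cite{buch}. When $\fm^2=0$ it is a Leavitt algebra, see Smith \cite{smith} and Chen and Yang \cite{CY}. Stable cohomology has since been applied to Bass series \cite{IMT} and to summands of syzygies \cite{F2}, but we know of no structure theorem for $\ms$ that is valid over all local rings. The goal of this paper is to prove one.

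A nonzero ring is \emph{purely infinite simple} if it is not a division ring and for every element $x\neq0$ there are elements $a,b$ with $axb=1$, see \cite{AGP}. Leavitt algebras are the basic examples.

\begin{theorem*}
Let $R$ be a local ring that is neither regular nor a hypersurface, and set $c=\edim R-\depth R$.
\begin{enumerate}[\rm(1)]
\item If every syzygy of $k$ is indecomposable, then $\ms=\iota(\me)\oplus\mj$, where $\mj$ is a two-sided graded ideal with $\mj^{c+1}=0$.
\item If some syzygy of $k$ is decomposable, then $\ms$ has a nilpotent graded ideal $\mn$ such that $\ms/\mn$ is purely infinite simple. In this case $\iota$ does not split as a map of left $\me$-modules, and $\Omega^ik$ is a direct summand of $\Omega^jk$ for some $i<j$.
\end{enumerate}
\end{theorem*}

Thus, up to a nilpotent ideal, the only possible types of stable cohomology algebra are the three that occur for complete intersections of codimension at least two, for hypersurfaces, and for the remaining rings with $\fm^2=0$.

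In Section 1 we fix notation and collect the results that we use. In Section 2 we let the algebra $\tor^R(k,k)$ act on $\ms$, and we prove that it acts by higher derivations. In terms of this action, Ferraro's description of bounded cohomology says that $\ms/\iota(\me)$ is a free $\tor^R(k,k)$-module. A related action, that of $\me$ on $\tor^R(k,k)$, is the main tool of \cite{F2}. That paper also mentions an unpublished manuscript of Avramov, Ferraro and Iyengar on a decomposition of stable cohomology, which we have not seen.

In Section 3 we show that the torsion submodule of $\ms$, introduced in \cite{AV}, is a nilpotent ideal over every local ring. Section 4 contains the key result: a graded ideal of $\ms$ is either nilpotent or contains every element of negative degree. A first form of the dichotomy follows from it.

In Section 5 we relate the two cases to the syzygies of $k$ and complete the proof of the Main Theorem. Cuong and Kobayashi \cite{CK} have studied the rings over which a syzygy of $k$ is a direct summand of another one. Their class contains Burch rings, nontrivial fiber products and, by \cite{CDEKPU}, Golod rings. At the end of \cite[Section 2]{CK} they ask which decompositions the syzygies of $k$ can have when $\fm^3=0$ and $R$ is outside this class. The answer is that there are none, with no hypothesis on $\fm$.

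In Section 6 we prove that $\ms$ is left or right Noetherian only for hypersurfaces. The last two sections treat a family on each side of the dichotomy. In Section 7 we present $\ms$ by generators and relations over $\me$ for all Golod rings. In Section 8 we show that in case (1) the nilpotency index of $\mj$ can be arbitrarily large. We do not determine the products inside $\mj$ in general.

\section{Stable and bounded cohomology}
Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring that is \emph{singular}, that is, not regular. We set $e=\edim R$ and $c=e-\depth R$. All $R$-modules $M,N$ are finitely generated. We write $\Omega^nM$ for the $n$th syzygy in a minimal free resolution of $M$, and $M\mid N$ when $M$ is isomorphic to a direct summand of $N$. Ideals are two-sided.

Let $P$ and $Q$ be minimal free resolutions of $M$ and $N$. A homogeneous map $P\to Q$ is \emph{bounded} if it vanishes on $P_i$ for $i\gg0$. The bounded maps form a subcomplex $\ov\Hom_R(P,Q)$ of $\Hom_R(P,Q)$, with quotient $\wh\Hom_R(P,Q)$. The cohomology of the subcomplex is the \emph{bounded cohomology} $\bext_R(M,N)$, and that of the quotient is the \emph{stable cohomology} $\sext_R(M,N)$. Products are induced by composition.

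Let $\varepsilon:F\to k$ be the acyclic closure of $k$. It is a graded-commutative DG $R$-algebra with $F_0=R$, it is a minimal free resolution of $k$, and it contains the Koszul complex $K$ on a minimal generating set of $\fm$ as a DG subalgebra; see \cite[6.3]{infinite}. We write $F_{\geq n}$ for the complex $F/F_{<n}$, and set
\begin{gather*}
\me=\ext_R(k,k),\qquad\mb=\bext_R(k,k),\qquad\ms=\sext_R(k,k),\\
\mv=\ext_R(k,R)=\HH(\Hom_R(F,R)),\qquad\mt=\tor^R(k,k)=\HH(F\otimes_RF).
\end{gather*}
The first four carry upper gradings and $\mt$ carries a lower grading. We put $\me^+=\me^{\geq1}$. By minimality, $\alpha\mapsto\varepsilon\alpha$ identifies $\me^n$ with $\Hom_R(F_n,k)=\Hom_R(\Omega^nk,k)$.

\begin{chunk}\label{seq}
There is an exact sequence of graded $\me$-bimodules
\[
0\rightarrow\me\xra{\iota}\ms\xra{\eth}\Sigma\mb\rightarrow0,
\]
where $\eth[\alpha]=[\partial(\alpha)]$; see \cite{mart} and \cite[5.1.8]{AV}. We identify $\me$ with its image in $\ms$.
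\end{chunk}

\begin{chunk}\label{pi}
The algebra $\me$ is the universal enveloping algebra of a graded Lie algebra $\pi(R)$, and $\pi^2(R)\neq0$ because $R$ is singular; see \cite[Chapters 7 and 10]{infinite}. By the Poincar\'e--Birkhoff--Witt theorem, $\me^2$ contains an element that is not nilpotent.
\end{chunk}

\begin{chunk}\label{hyp}
If the numbers $\operatorname{rank}_k\me^n$ are bounded, then $R$ is a hypersurface; see \cite[8.1]{infinite}. If $R$ is a hypersurface, then $\ms$ is a finite module over a central subalgebra $k[\chi,\chi^{-1}]$ with $\chi$ of degree $2$; see \cite[10.2.3]{buch} and \cite[8.4]{AV}.
\end{chunk}

\begin{chunk}\label{colim}
A map $P\to Q$ that is a chain map in high degrees induces maps between high syzygies. This gives isomorphisms
\[
\sext^d_R(M,N)\cong\varinjlim_j\underline\Hom_R(\Omega^{j+d}M,\Omega^jN),
\]
compatible with composition up to sign, where $\underline\Hom$ denotes homomorphisms modulo those that factor through a free module; see \cite{BC} and \cite[1.4]{AV}. We use three consequences.
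\begin{enumerate}[\rm(a)]
\item The images of the ring homomorphisms $\End_R(\Omega^nk)\to\ms^0$ form an increasing chain of finite dimensional $k$-algebras with union $\ms^0$.
\item If $X$ is a direct summand of $\Omega^nk$ and $p_X\in\ms^0$ is the class of a projection onto $X$, then $p_X$ lies in $\sext_R(X,k)\cdot\sext_R(k,X)$, and $p_X\ms p_X\cong\sext_R(X,X)$.
\item If $1=\sum_ia_ib_i$ with $a_i\in\sext^{-d_i}_R(M,k)$ and $b_i\in\sext^{d_i}_R(k,M)$, then for each $j\gg0$ one has $\Omega^jk\mid R^s\oplus\bigoplus_i\Omega^{j-d_i}M$ for some $s$.
\end{enumerate}
\end{chunk}

\section{An action of $\tor^R(k,k)$ on stable cohomology}
For $f\in F$ let $\lambda_f\in\End_R(F)$ be left multiplication by $f$. The map $\lambda:F\to\End_R(F)$ is a morphism of DG $R$-algebras. Since $F$ is graded-commutative, the formula
\[
(f\otimes g)\star\alpha=(-1)^{|g||\alpha|}\lambda_f\,\alpha\,\lambda_g
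\]
makes $\End_R(F)$ a DG module over $F\otimes_RF$. The bounded maps form a DG submodule. Hence $\me$, $\mb$ and $\ms$ are graded $\mt$-modules, $\me$ is a $\mt$-submodule of $\ms$, and $\mt_i\star\ms^n\subseteq\ms^{n-i}$. The field $\mt_0=k$ acts by scalars.

\begin{lemma}\label{pairing}
The pairing $\star:\mt_n\times\me^n\to\me^0=k$ is perfect. In particular, for each nonzero $z\in\me^n$ there is $t\in\mt_n$ with $t\star z=1$.
\end{lemma}
\begin{proof}
Let $t=[\sum_if_i\otimes g_i]$ and $z=[\alpha]$. The isomorphism $\me^0\cong k$ sends $[\beta]$ to $\varepsilon\beta(1)$, so
\[
t\star z=(-1)^n\sum_i\varepsilon(f_i)\,\varepsilon\alpha(g_i).
\]
Under the isomorphisms $\mt_n\cong k\otimes_RF_n$ and $\me^n\cong\Hom_R(F_n,k)$ induced by $\varepsilon$, this is the evaluation pairing up to sign.
\end{proof}

\begin{theorem}\label{leibniz}
Let $t\in\mt_n$ with $n>0$. There are homogeneous elements $t'_j,t''_j\in\mt$ of positive degrees, with $|t_j'|+|t''_j|=n$, such that all homogeneous $x,y\in\ms$ satisfy
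\[
t\star(xy)=(t\star x)y+(-1)^{n|x|}x(t\star y)+\sum_j(-1)^{|t''_j||x|}(t'_j\star x)(t''_j\star y).
\]
\end{theorem}
\begin{proof}
Let $d_0,d_1,d_2:F\otimes_RF\to F\otimes_RF\otimes_RF$ send $f\otimes g$ to $1\otimes f\otimes g$, $f\otimes1\otimes g$ and $f\otimes g\otimes1$, respectively. The map
\[
\kappa:\mt\otimes_k\mt\to\HH(F\otimes_RF\otimes_RF),\qquad t'\otimes t''\mapsto d_2(t')\,d_0(t''),
\]
is bijective. Indeed, applying the quasi-isomorphism $F\otimes\varepsilon\otimes F$ turns it into the tensor product of the isomorphisms $\mt\cong F\otimes_Rk$ and $\mt\cong k\otimes_RF$. Set $\Delta(t)=\kappa^{-1}(d_1(t))$.

Multiplying the first two tensor factors sends $d_1(t)$ to $t$ and $\kappa(1\otimes t'')$ to $t''$. It sends $\kappa(t'\otimes t'')$ to zero when $|t'|>0$, because $\HH_{>0}(F)=0$. So the component of $\Delta(t)$ in $\mt_0\otimes\mt_n$ is $1\otimes t$. By symmetry the component in $\mt_n\otimes\mt_0$ is $t\otimes1$. Therefore
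\[
\Delta(t)=t\otimes1+1\otimes t+\sum_jt'_j\otimes t''_j
\]
with $t'_j$ and $t''_j$ of positive degrees.

Let $\alpha,\beta$ be cycles of $\wh\Hom_R(F,F)$ representing $x,y$. The formula
\[
\Phi(f\otimes g\otimes h)=(-1)^{|g||\alpha|+|h|(|\alpha|+|\beta|)}\lambda_f\,\alpha\,\lambda_g\,\beta\,\lambda_h
\]
defines a map $F\otimes_RF\otimes_RF\to\wh\Hom_R(F,F)$ that commutes with the differentials. For homogeneous $w,w',w''\in F\otimes_RF$ it satisfies
\[
\Phi(d_1(w))=w\star(\alpha\beta),\qquad
\Phi(d_2(w')\,d_0(w''))=(-1)^{|w''||\alpha|}(w'\star\alpha)(w''\star\beta).
\]
Now apply $\HH(\Phi)$ to the equality $d_1(t)=\kappa(\Delta(t))$.
\end{proof}

The algebra $\me$ acts on $\mt$ from the left through the first tensor factor: $[\alpha]\cdot[\sum f_i\otimes g_i]=[\sum\alpha(f_i)\otimes g_i]$. Since $R=F_0$, the complex $\Hom_R(F,R)$ is a subcomplex of $\ov\Hom_R(F,F)$, so there is a map $\mv\to\mb$. The next statement is a reformulation of a result of Ferraro.

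\begin{proposition}\label{bounded}
The map $\mt\otimes_k\mv\to\mb$ given by $t\otimes v\mapsto t\star v$ is bijective, and $z(t\star v)=(zt)\star v$ for all $z\in\me$.
\end{proposition}
\begin{proof}
By \cite[Corollary 3.5]{F1} the assignment
\[
\varphi\otimes g\otimes f\longmapsto\big(h\mapsto(-1)^{|h||f|}\varphi(gh)f\big),\qquad\varphi\in\Hom_R(F,R),\quad f,g\in F,
\]
induces an isomorphism $\mv\otimes_k\mt\to\mb$. The map on the right is $(f\otimes g)\star\varphi$, multiplied by the Koszul sign of the reversal of the three factors. This proves the first assertion. The second follows from $\alpha\lambda_f\varphi=\lambda_{\alpha(f)}\varphi$, which holds for $\alpha\in\End_R(F)$ because $\varphi$ takes values in $R$.
\end{proof}

\begin{corollary}\label{quotient}
The following hold.
\begin{enumerate}[\rm(1)]
\item For each $x\in\ms$ one has $\me^{\geq n}x\subseteq\me$ for $n\gg0$.
\item If $\mi$ is a graded ideal of $\me$, then either $\mi\ms+\me=\ms$, or $z\mi=0$ for some nonzero homogeneous $z\in\me$.
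\end{enumerate}
\end{corollary}
\begin{proof}
By \ref{seq} and Proposition \ref{bounded}, the left $\me$-module $\ms/\me$ is a direct sum of shifts of $\mt$. Since $\me^{>n}\mt_n=0$, this gives (1). It also shows that $\mi\mt=\mt$ implies $\mi\ms+\me=\ms$.

The products $\me^n\times\mt_n\to\mt_0=k$ are perfect pairings, as one sees from $\mt\cong F\otimes_Rk$. If $(\mi\mt)_n\neq\mt_n$, choose a nonzero $z\in\me^n$ with $z(\mi\mt)_n=0$. For $y\in\mi^i$ we get $(zy)\mt_{n+i}=0$, so $zy=0$.
\end{proof}

\section{The torsion ideal}
\begin{definition}
Following \cite{AV}, the \emph{torsion submodule} of $\ms$ is
\[
\mj=\{x\in\ms\mid\me^{\geq n}x=0\text{ for some }n\}.
\]
\end{definition}

\begin{lemma}\label{torsion}
The set $\mj$ is a graded ideal and a $\mt$-submodule of $\ms$, and $\mj\cap\me=0$.
\end{lemma}
\begin{proof}
Clearly $\mj$ is a graded right ideal. For $x\in\ms^d$ and $n\gg0$, Corollary \ref{quotient}(1) gives $\me^{\geq n}x\subseteq\me^{\geq n+d}$. Hence $x\mj\subseteq\mj$.

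Let $y\in\mj$ be homogeneous. We prove $\mt_m\star y\subseteq\mj$ by induction on $m$, the case $m=0$ being clear. By Theorem \ref{leibniz},
\[
\me^{\geq n}(\mt_m\star y)\subseteq\mt_m\star(\me^{\geq n}y)+\sum_{i=1}^m\me^{\geq n-i}(\mt_{m-i}\star y).
\]
The spaces $\mt_{m-i}\star y$ are finite dimensional, so the right hand side is zero for $n\gg0$.

If $\mj\cap\me\neq0$, then Lemma \ref{pairing} gives $1\in\mj$, which contradicts \ref{pi}.
\end{proof}

The proof of the next result uses the dual form of Kelly's ghost lemma \cite{kelly}.

\begin{theorem}\label{nilpotent}
One has $\mj^{c+1}=0$.
\end{theorem}
\begin{proof}
Let $x\in\mj$ be homogeneous, represented by $\alpha\in\End_R(F)$ with $\partial(\alpha)$ bounded. We claim that $\alpha(F_j)\subseteq\fm F$ for $j\gg0$. Take $i$ so large that $\me^ix=0$ and the image of $\partial(\alpha)$ lies in $F_{<i}$. Lift a given $\varphi\in\Hom_R(F_i,k)$ to a chain map $\tilde\varphi:F\to F$. Since $\tilde\varphi$ vanishes on $F_{<i}$, the map $\tilde\varphi\alpha$ is a cycle of $\End_R(F)$. Its class is zero in $\ms$, hence in $\me$ by \ref{seq}. Thus $\varphi\alpha=\varepsilon\tilde\varphi\alpha=0$, and the claim follows.

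Now let $x_0,\dots,x_c\in\mj$ be homogeneous, with representatives $\alpha_0,\dots,\alpha_c$. For suitable integers $n_0,\dots,n_{c+1}$, which may be taken as large as we like, the $\alpha_i$ induce chain maps
\[
\gamma_i:F_{\geq n_{i+1}}\to F_{\geq n_i}\quad\text{with}\quad\Hom_R(\gamma_i,k)=0.
\]
Set $n=n_0$ and $C=K\otimes_RF_{\geq n}$, and let $\nu:F_{\geq n}\to C$ be the map $f\mapsto1\otimes f$. We may assume $n\geq\depth R$, so that $\depth\Omega^nk\geq\depth R$. The homology of $C$ is a shift of the Koszul homology of $\Omega^nk$. It is therefore annihilated by $\fm$ and concentrated in degrees $n,\dots,n+c$.

In the derived category of $R$ there are exact triangles of truncations
\[
\tau_{\geq n+i+1}C\to\tau_{\geq n+i}C\to\Sigma^{n+i}\HH_{n+i}(C)\to
\]
whose third terms are direct sums of shifts of $k$. Any morphism from $F_{\geq n_i}$ to a shift of $k$ becomes zero after composition with $\gamma_i$. By induction on $i$, the map $\nu\gamma_0\cdots\gamma_i$ factors through $\tau_{\geq n+i+1}C$. For $i=c$ this truncation is zero, so $\nu\gamma_0\cdots\gamma_c$ is null-homotopic.

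The product of $F$ maps $K\otimes_RF_{<n}$ into $F_{<n+e}$, so it induces a chain map $\mu:C\to F_{\geq n+e}$. The composition $\mu\nu$ is the canonical projection. Since $\mu\nu\gamma_0\cdots\gamma_c$ is null-homotopic, $\alpha_0\cdots\alpha_c$ agrees with a boundary in high degrees. This means $x_0\cdots x_c=0$.
\end{proof}

\section{Ideals of the stable cohomology algebra}
By Lemma \ref{torsion} the algebra $\ms/\mj$ contains $\me$, and it inherits an action of $\mt$ for which Theorem \ref{leibniz} holds. The next lemma is modeled on the classical fact that the elements killed by a power of an ideal are stable under derivations.

\begin{lemma}\label{ann}
Let $\ma$ be one of the algebras $\me$ and $\ms/\mj$, and let $\mi$ be a graded ideal of $\ma$. If $\mi z=0$ or $z\mi=0$ for some nonzero homogeneous $z\in\me$, then $\mi$ is nilpotent.
\end{lemma}
\begin{proof}
In this proof exponents on $\mi$ denote powers. By Theorem \ref{leibniz}, an element of $\mt_i$ transforms a product into a sum of products, in each of which at most $i$ factors have been changed. Hence $\mt_i\star\mi^{r+i}\subseteq\mi^r$ for all $r$.

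Assume $\mi z=0$; the other case is symmetric. We show by induction on $m$ that a power of $\mi$ annihilates $\mt_{\leq m}\star z$. This is clear for $m=0$. If $\mi^r(\mt_{<m}\star z)=0$, then Theorem \ref{leibniz} gives
\[
\mi^{r+m}(\mt_m\star z)\subseteq\mt_m\star(\mi^{r+m}z)+\sum_{i=1}^m(\mt_i\star\mi^{r+m})(\mt_{m-i}\star z)=0.
\]
By Lemma \ref{pairing} the space $\mt_{|z|}\star z$ contains $1$, so a power of $\mi$ is zero.
\end{proof}

\begin{theorem}\label{ideals}
If a graded ideal $\mi$ of $\ms$ is not nilpotent, then $\mi+\me=\ms$. In particular, $\mi$ contains every element of negative degree.
\end{theorem}
\begin{proof}
Assume $\mi+\me\neq\ms$ and set $\mi_0=\mi\cap\me$. Then $\mi_0\ms+\me\neq\ms$, so $\mi_0$ is nilpotent by Corollary \ref{quotient}(2) and Lemma \ref{ann}. Choose a nonzero homogeneous $z\in\me$ with $\mi_0z=0$: take it in the last nonzero power of $\mi_0$, or take $z=1$ if $\mi_0=0$.

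For $x\in\mi$ and $n\gg0$, Corollary \ref{quotient}(1) gives $\me^{\geq n}x\subseteq\mi_0$, and hence $\me^{\geq n}xz=0$. Thus $\mi z\subseteq\mj$. By Lemma \ref{ann} the image of $\mi$ in $\ms/\mj$ is nilpotent, and by Theorem \ref{nilpotent} so is $\mi$. The last assertion holds because $\me^{<0}=0$.
\end{proof}

\begin{theorem}\label{split}
The following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\ms=\me\oplus\mj$;
\item $\iota$ splits as a map of left $\me$-modules;
\item $1\notin\me^+\ms$.
\end{enumerate}
When they fail, $\ms$ has a nilpotent graded ideal $\mn$ that contains every proper graded ideal.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). A left $\me$-linear retraction $\ms\to\me$ fixes $1$ and maps $\me^+\ms$ into $\me^+$, so (2) implies (3).

Assume (3). Choose a $k$-linear map $\sigma:\ms\to k$ with $\sigma(1)=1$ that vanishes on $\me^+\ms$ and on $\ms^n$ for $n\neq0$. Consider the graded subspace
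\[
\mj'=\{x\in\ms\mid\sigma(\mt\star x)=0\}.
\]
Its component of degree $n$ is the kernel of the map $\ms^n\to\Hom_k(\mt_n,k)$ that sends $x$ to $t\mapsto\sigma(t\star x)$. By Lemma \ref{pairing} this map restricts to an isomorphism on $\me^n$. Hence $\ms=\me\oplus\mj'$.

For homogeneous $z\in\me$ and $x\in\mj'$, Theorem \ref{leibniz} gives
\[
\mt\star(zx)\subseteq\me\,(\mt\star x)\subseteq\mt\star x+\me^+\ms\subseteq\operatorname{Ker}\sigma.
\]
So $\mj'$ is a left $\me$-submodule. By Corollary \ref{quotient}(1), each $x\in\mj'$ then satisfies $\me^{\geq n}x\subseteq\me\cap\mj'=0$ for $n\gg0$. Thus $\mj'\subseteq\mj$, and equality holds because $\mj\cap\me=0$. This proves (1).

Now suppose that (3) fails, and write
\begin{equation}\label{unit}
1=\sum_iz_iy_i\quad\text{with}\quad z_i\in\me^{n_i},\quad y_i\in\ms^{-n_i},\quad n_i>0.
\end{equation}
A proper graded ideal cannot contain all the $y_i$, so it is nilpotent by Theorem \ref{ideals}. Let $\mn$ be the sum of all proper graded ideals. A finite sum of nilpotent ideals is nilpotent, so $1\notin\mn$. Hence $\mn$ is proper, and therefore nilpotent.
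\end{proof}

\begin{definition}
We say that $\ms$ \emph{splits} if the conditions of Theorem \ref{split} hold.
\end{definition}

When $\ms$ splits, $\eth$ restricts to an isomorphism of bimodules $\mj\cong\Sigma\mb$. The products of elements of $\me$ with elements of $\mj$, in both orders, are then given by \cite[Corollary 3.5]{F1}. Moreover $\ms^{<0}\subseteq\mj$, so by \ref{hyp} the algebra $\ms$ does not split when $R$ is a hypersurface.

\section{Syzygies of the residue field}
We start with a consequence of the injectivity of $\iota$ that goes back to \cite{mart}.

\begin{lemma}\label{nonzero}
If $X$ is a nonzero direct summand of $\Omega^nk$, then $p_X\neq0$. In particular, $X$ is not free.
\end{lemma}
\begin{proof}
Compose the projection $\Omega^nk\to X$ with a surjection $X\to k$. This gives a nonzero $z\in\Hom_R(\Omega^nk,k)=\me^n$ with $zp_X=z$. If $X$ were free, then $p_X$ would be zero.
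\end{proof}

Passing to the completion $\wh R$ does not change the inclusion $\me\subseteq\ms$, by \cite[Proposition 3.2]{AV}. Over $\wh R$ the Krull--Remak--Schmidt theorem holds, and $\wh M\mid\wh N$ implies $M\mid N$; see \cite[Chapter 1]{LW}.

\begin{proposition}\label{recurrent}
Assume that $R$ is complete and $\ms$ does not split. For $n\gg0$, every direct summand $X$ of $\Omega^nk$ satisfies $X\mid\Omega^lX$ for some $l>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{nonzero} and the Krull--Remak--Schmidt theorem, the free module in \ref{colim}(c) can be omitted. Thus \eqref{unit} yields an integer $j_0$ with
\[
\Omega^jk\;\Big|\;\bigoplus_i\Omega^{j+n_i}k\quad\text{for all }j\geq j_0.
\]
Fix $n\geq j_0$. Iterating this relation shows that, for every $m$, the module $\Omega^nk$ is a summand of a finite direct sum of modules $\Omega^jk$ with $j\geq m$.

Let $X$ be an indecomposable summand of $\Omega^nk$. The graded ideal $\ms p_X\ms$ contains a nonzero idempotent, so it is not nilpotent, and it equals $\ms$ by Theorem \ref{split}. By \ref{colim}(b) and (c), for $j\gg0$ the module $\Omega^jk$ is a summand of a finite direct sum of modules $\Omega^lX$ with $l>0$. By the previous paragraph the same is true of $\Omega^nk$, and hence of $X$. As $X$ is indecomposable, $X\mid\Omega^lX$ for some $l>0$. Syzygies commute with direct sums, so this also holds for every multiple of $l$.

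For an arbitrary summand of $\Omega^nk$, take a common multiple of the integers $l$ attached to its indecomposable summands.
\end{proof}

\begin{theorem}\label{syzygies}
The following conditions on a singular local ring $R$ are equivalent:
\begin{enumerate}[\rm(1)]
\item $\ms$ does not split;
\item $\Omega^ik\mid\Omega^jk$ for some $i<j$;
\item $\Omega^ik\mid\Omega^jk$ for some $i\neq j$;
\item $R$ is a hypersurface, or some syzygy of $k$ is decomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Apply Proposition \ref{recurrent} to $\wh R$ and $X=\Omega^n_{\wh R}k$, and descend to $R$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(4)$. If $\Omega^jk$ is indecomposable, then $\Omega^ik\cong\Omega^jk$. The Betti numbers of $k$ are then bounded, and \ref{hyp} applies.

$(4)\Rightarrow(1)$. We have already seen this for hypersurfaces. If $\Omega^nk=X\oplus Y$ with $X$ and $Y$ nonzero, then $p_X$ and $p_Y=1-p_X$ are nonzero idempotents by Lemma \ref{nonzero}. But when $\ms$ splits, the ring $\ms^0=k\oplus(\mj\cap\ms^0)$ is local, by Theorem \ref{nilpotent}.
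\end{proof}

\begin{theorem}\label{simple}
If $\ms$ does not split and $R$ is not a hypersurface, then $\ms/\mn$ is purely infinite simple.
\end{theorem}
\begin{proof}
We may assume that $R$ is complete. Set $\ov\ms=\ms/\mn$; its only graded ideals are $0$ and $\ov\ms$. In this proof all idempotents have degree zero. Since $\mn$ is nilpotent, idempotents of $\ov\ms$ lift to $\ms$, and nonzero idempotents of $\ms$ remain nonzero in $\ov\ms$.

\smallskip
\emph{Step 1. If $x\in\ov\ms$ is nonzero and homogeneous, then $axb$ is a nonzero idempotent for some homogeneous $a,b$.}

Lift $x$ to a homogeneous element of $\ms$ and write $1=\sum_ia_ixb_i$, with $a_i,b_i$ homogeneous and all terms of degree zero. By \ref{colim}(a) the terms lie in a finite dimensional subalgebra $\Lambda$ of $\ms^0$. One of them, say $a_1xb_1$, is outside the radical of $\Lambda$. The left ideal $\Lambda a_1xb_1$ is not nilpotent, so it contains a nonzero idempotent.

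\smallskip
\emph{Step 2. If $q\in\ov\ms$ is a nonzero idempotent, then $q\ov\ms q$ has no homogeneous unit of degree $d\neq0$.}

Otherwise, lift $q$ to an idempotent of $\ms$ and the unit to an element $z\in q\ms^dq$. As $\mn$ is nilpotent, $z$ is a unit of $q\ms q$. By Corollary \ref{quotient}(1), for $n\gg0$ right multiplication by $z$ and by its inverse gives inverse bijections between $\me^nq$ and $\me^{n+d}q$. Thus the ranks of the spaces $\me^nq$ are bounded. Write $1=\sum_ia_iqb_i$ with $a_i\in\ms^{d_i}$. For $n\gg0$ we get
\[
\me^n\subseteq\sum_i(\me^{n+d_i}q)\,b_i.
\]
So the ranks of the spaces $\me^n$ are bounded, and $R$ is a hypersurface by \ref{hyp}. This is a contradiction.

\smallskip
\emph{Step 3. The conclusion of Step 1 holds for every nonzero $x\in\ov\ms$.}

Among the nonzero elements $axb$ with $a,b$ homogeneous, choose one, $x'$, with the least number of nonzero homogeneous components. Applying Step 1 to one component, we may assume
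\[
x'=p+\sum_{d\neq0}x_d,\qquad x_d\in p\ov\ms{}^dp,
\]
where $p$ is a nonzero idempotent. For an idempotent $q\in p\ov\ms p$, the elements $qx'(p-q)$ and $(p-q)x'q$ have fewer components than $x'$, so they vanish. Hence each $x_d$ commutes with every idempotent of $p\ov\ms p$.

Suppose $x_d\neq0$ for some $d\neq0$. By Step 1 there is a nonzero idempotent $p'=a'x_db'$ with $a',b'$ homogeneous. Set $w=pb'p'a'p$ and $q=wx_d$. Then $q$ is an idempotent of $p\ov\ms p$, and it is nonzero because $a'x_dqb'=p'$. The elements $z=qx_d=x_dq$ and $w'=qwq$ lie in $q\ov\ms q$ and satisfy $w'z=q$. The idempotent $zw'$ commutes with $x_d$ and with $q$, hence with $z$. Therefore
\[
zw'=w'z(zw')=w'(zw')z=q.
\]
So $z$ is a unit of $q\ov\ms q$ of degree $d$, against Step 2. We conclude that $x'=p$.

\smallskip
\emph{Step 4. If $p\in\ov\ms$ is a nonzero idempotent, then $apb=1$ for some $a,b\in\ov\ms$.}

Lift $p$ to an idempotent of $\ms$. By \ref{colim}(a) it lies in the image of $\End_R(\Omega^nk)$ for all $n\gg0$. This ring is module-finite over the complete ring $R$, so idempotents lift from its quotients. Thus $p=p_X$ for a direct summand $X$ of $\Omega^nk$. By Proposition \ref{recurrent} and \ref{colim}(b), there are homogeneous elements $u,v\in p\ov\ms p$ of nonzero degrees with $uv=p$.

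By Step 2 the idempotent $f=p-vu$ is nonzero. It satisfies $uf=0=fv$, so $fu^iv^jf=\delta_{ij}f$ for all $i,j\geq1$. Write $1=\sum_{j=1}^ra_jfb_j$. Then
\[
1=\Big(\sum_{j=1}^ra_jfu^j\Big)\,p\,\Big(\sum_{j=1}^rv^jfb_j\Big).
\]

\smallskip
By Steps 3 and 4, for each nonzero $x\in\ov\ms$ there are $a,b$ with $axb=1$. The equality $uf=0$ shows that $\ov\ms$ is not a division ring.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If all syzygies of $k$ are indecomposable, then $\ms$ splits by Theorem \ref{syzygies}, and (1) follows from Lemma \ref{torsion} and Theorem \ref{nilpotent}. Otherwise $\ms$ does not split, and (2) follows from Theorems \ref{split}, \ref{syzygies} and \ref{simple}.
\end{proof}

\section{Finiteness conditions}
\begin{proposition}\label{notfg}
If $\ms$ splits, then $\mj$ is not finitely generated as an ideal, and $\ms$ is not finitely generated as a $k$-algebra.
\end{proposition}
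\begin{proof}
The ideal $\me^+$ is not nilpotent, by \ref{pi}. Corollary \ref{quotient}(2) and Lemma \ref{ann} thus give $\me^+\ms+\me=\ms$. As $\ms=\me\oplus\mj$, this means $\me^+\mj=\mj$. Hence $\me^{\geq n}\mj=\mj$ for all $n$.

Suppose that a finite set $G$ generates the ideal $\mj$, and choose $n$ with $\me^{\geq n}G=0$. From $\mj=\me G\me+\mj\mj$ we get $\mj=\me^{\geq n}\mj\subseteq\mj\mj$, so $\mj=0$ by Theorem \ref{nilpotent}. This contradicts Proposition \ref{bounded}, since $\mv\neq0$.

If $\ms$ were a finitely generated algebra, then the components in $\mj$ of its generators would generate the ideal $\mj$.
\end{proof}

\begin{theorem}
The following conditions on a singular local ring $R$ are equivalent:
\begin{enumerate}[\rm(1)]
\item $R$ is a hypersurface;
\item $\sext_R(k,k)$ is left Noetherian;
\item $\sext_R(k,k)$ is right Noetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
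By \ref{hyp}, condition (1) implies the other two. Assume that $R$ is not a hypersurface. If $\ms$ splits, then it is not Noetherian on either side, by Proposition \ref{notfg}. If it does not split, then Step 4 in the proof of Theorem \ref{simple}, with $p=1$, gives $u,v\in\ms/\mn$ with $uv=1\neq vu$. No left or right Noetherian ring contains such elements.
\end{proof}

\section{Golod rings}
Let $R$ be a singular Golod ring. Choose a homogeneous basis of $\HH_{\geq1}(K)$, whose elements have degrees $n_1-1,\dots,n_r-1$. Let $W$ be a graded free $R$-module with a basis in degrees $n_1,\dots,n_r$.

Golod's minimal resolution of $k$, see \cite[5.2.2]{infinite}, has underlying module $\bigoplus_{p\geq0}K\otimes_RW^{\otimes p}$. Its differential sends $a\otimes w_1\otimes\cdots\otimes w_p$ to $\partial(a)\otimes w_1\otimes\cdots\otimes w_p$ plus terms in which an initial segment $w_1\otimes\cdots\otimes w_j$ is replaced by an element of $K$ depending only on that segment. Modulo the subcomplex $K$ the last factor $w_p$ is never affected. Hence there is an exact sequence of complexes
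\begin{equation}\label{golodseq}
0\to K\to F\xra{\ \theta\ }F\otimes_RW\to0.
\end{equation}
Let $\theta_j\in\me^{n_j}$ be the classes of the components of $\theta$. The isomorphisms of syzygies that result from \eqref{golodseq} were found in \cite{CDEKPU}. The next theorem shows that they account for all of stable cohomology. It extends the computation for rings with $\fm^2=0$ in \cite{smith,CY}; see also \cite[Section 10]{AV} and \cite[Section 7]{F1}.

\begin{theorem}
If $R$ is a singular Golod ring, then $\mj=0$, and $\ms$ is the graded $k$-algebra obtained from $\me$ by freely adjoining elements $y_j$ of degree $-n_j$, for $1\leq j\leq r$, subject to the relations
\[
\theta_iy_j=\delta_{ij}\quad\text{for all }i,j,\qquad\qquad\sum_{j=1}^ry_j\theta_j=1.
\]
\end{theorem}
\begin{proof}
Let $\ml$ be the algebra with this presentation. The map $\theta$ is bijective in degrees greater than $e$. The components of its inverse define classes in $\ms$ that satisfy the relations. So $\iota$ extends to a homomorphism $\psi:\ml\to\ms$. In particular, $\me$ is a subalgebra of $\ml$.

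Applying $\Hom_R(-,k)$ to \eqref{golodseq} gives $\me^{>e}\subseteq\sum_i\me\theta_i$. Hence $\me^{>e}y_j\subseteq\me$ holds in $\ml$. By induction on the length of a monomial, every $x\in\ml$ satisfies $\me^{\geq n}x\subseteq\me$ for $n\gg0$.

Iterating the last relation gives, for each $n$, an equality $1=\sum_sy'_s\theta'_s$ in $\ml$ with $\theta'_s\in\me^{\geq n}$. For $x\in\ms$ and $n\gg0$ the elements $\theta'_sx$ lie in $\me$, by Corollary \ref{quotient}(1). Thus $x=\sum_s\psi(y'_s)(\theta'_sx)$ is in the image of $\psi$. The same formula shows $\mj=0$.

Finally, let $x\in\operatorname{Ker}\psi$. For $n\gg0$ the elements $\theta'_sx$ lie in $\me\cap\operatorname{Ker}\psi=0$, so $x=\sum_sy'_s\theta'_sx=0$.
\end{proof}

\section{Cones over abelian varieties}
In the cases where the algebra structure of a split $\ms$ was computed in \cite{AV} and \cite{F1}, the square of $\mj$ is zero. This fails in general, because $\mj$ detects cup products on the punctured spectrum.

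Let $X$ be an abelian variety of dimension $g\geq2$ over an algebraically closed field $k$, and let $L$ be an ample line bundle on $X$. After replacing $L$ by a high power, the ring $A=\bigoplus_{n\geq0}\HH^0(X,L^n)$ is a Koszul algebra; see \cite{ERT}. Let $R$ be its localization at the irrelevant ideal $\fm$.

\begin{theorem}
The stable cohomology algebra of $R$ splits, and the powers of the ideal $\mj$ satisfy $\mj^g\neq0$ and $\mj^{g+1}=0$.
\end{theorem}
\begin{proof}
By \cite[Propositions 3.2 and 3.4]{AV} we may compute over $A$, and all cohomology modules have internal gradings compatible with products. Say that a class has \emph{weight} $n+i$ if it has cohomological degree $n$ and raises internal degrees by $i$. Weights add under products. Since $A$ is Koszul, $\me$ and $\mt$ have weight zero.

The canonical bundle of $X$ is trivial, $\HH^*(X,\mo_X)$ is an exterior algebra on $g$ classes of degree one, and $\HH^i(X,L^n)=0$ when $0<i<g$ and $n\neq0$; see \cite[\S13, \S16]{mumford}. Hence $\HH^j_\fm(A)=0$ for $j\leq1$. For $2\leq j\leq g$ the module $\HH^j_\fm(A)\cong\HH^{j-1}(X,\mo_X)$ is concentrated in internal degree zero. The module $\HH^{g+1}_\fm(A)$ is the graded injective hull of $k$, with socle in degree zero. In the spectral sequence
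\[
\ext^p_A(k,\HH^j_\fm(A))\Longrightarrow\mv^{p+j}
\]
the terms with second index $j$ therefore contribute classes of weight $j$. By \ref{seq} and Proposition \ref{bounded}, the weights of $\ms/\me$ lie between $1$ and $g$. So the classes of positive weight span an ideal of $\ms$ complementary to $\me$. It follows that $\ms$ splits, that this ideal is $\mj$, and that $\mj^{g+1}=0$.

Let $U=\operatorname{Spec}A\setminus\{\fm\}$. There are homomorphisms of algebras
\[
\ms\xleftarrow{\ \psi\ }\ext_A(\fm,\fm)\xra{\ \rho\ }\HH^*(U,\mo_U).
\]
Here $\rho$ is restriction to $U$, and $\psi$ sends the class of a chain map $\alpha:F_{\geq1}\to F_{\geq1}$ to the class of its extension by zero to $F$. For $\alpha$ of degree $i\geq1$, the boundary of this extension is the map $F_{i+1}\xra{\alpha}F_1\xra{\partial}F_0$. So, up to sign, $\eth\psi$ is the composition
\[
\ext^i_A(\fm,\fm)\xra{\ \phi^i\ }\ext^i_A(\fm,A)\cong\mv^{i+1}\subseteq\mb^{i+1},
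\]
where $\phi^i$ is induced by $\fm\subseteq A$. The map $\rho$ also factors through $\phi^i$. Hence, in positive degrees, $\rho(x)\neq0$ implies $\psi(x)\neq0$.

The map $\mv\to\me$ induced by $A\to k$ factors through the natural map $\mb\to\me$, which is zero by \ref{seq}. Therefore $\ext^1_A(\fm,A)\to\ext^1_A(\fm,k)$ is zero, and $\phi^1$ is surjective. Moreover, restriction to $U$ gives an isomorphism
\[
\ext^1_A(\fm,A)\cong\Hom_A(k,\HH^2_\fm(A))=\HH^1(U,\mo_U)=\HH^1(X,\mo_X).
\]
Choose $x_1,\dots,x_g\in\ext^1_A(\fm,\fm)$ of internal degree zero that $\rho$ maps to a basis of $\HH^1(X,\mo_X)$. Each $\psi(x_i)$ has weight one, so it lies in $\mj$. The class $\rho(x_1\cdots x_g)$ generates $\HH^g(X,\mo_X)\subseteq\HH^g(U,\mo_U)$, and hence $\psi(x_1)\cdots\psi(x_g)\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP}
P.~Ara, K.~R.~Goodearl, E.~Pardo, \emph{$K_0$ of purely infinite simple regular rings}, $K$-Theory \textbf{26} (2002), 69--100.

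\bibitem{infinite}
L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math. \textbf{166}, Birkh\"auser, Basel, 1998, 1--118.

\bibitem{AV}
L.~L.~Avramov, O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{BC}
D.~J.~Benson, J.~F.~Carlson, \emph{Products in negative cohomology}, J. Pure Appl. Algebra \textbf{82} (1992), 107--129.

\bibitem{buch}
R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., Providence, RI, 2021.

\bibitem{CY}
X.-W.~Chen, D.~Yang, \emph{Homotopy categories, Leavitt path algebras, and Gorenstein projective modules}, Int. Math. Res. Not. IMRN (2015), no.~10, 2597--2633.

\bibitem{CDEKPU}
D.~T.~Cuong, H.~Dao, D.~Eisenbud, T.~Kobayashi, C.~Polini, B.~Ulrich, \emph{Syzygies of the residue field over Golod rings}, arXiv:2408.13425.

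\bibitem{CK}
D.~T.~Cuong, T.~Kobayashi, \emph{On direct summands of syzygies of the residue field of a local ring}, arXiv:2510.24220.

\bibitem{ERT}
D.~Eisenbud, A.~Reeves, B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. \textbf{109} (1994), 168--187.

\bibitem{F1}
L.~Ferraro, \emph{A bimodule structure for the bounded cohomology of commutative local rings}, J. Algebra \textbf{537} (2019), 297--315.

\bibitem{F2}
L.~Ferraro, \emph{On a question of Takahashi concerning direct summands of syzygies}, arXiv:2611.01630.

\bibitem{goichot}
F.~Goichot, \emph{Homologie de Tate-Vogel \'equivariante}, J. Pure Appl. Algebra \textbf{82} (1992), 39--64.

\bibitem{IMT}
S.~B.~Iyengar, S.~Maitra, T.~Tribone, \emph{Unstable elements in cohomology and a question of Lescot}, arXiv:2507.23213.

\bibitem{kelly}
G.~M.~Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

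\bibitem{LW}
G.~J.~Leuschke, R.~Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. \textbf{181}, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{mart}
A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra \textbf{110} (1996), 9--13.

\bibitem{mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, London, 1970.

\bibitem{smith}
S.~P.~Smith, \emph{Category equivalences involving graded modules over path algebras of quivers}, Adv. Math. \textbf{230} (2012), 1780--1810.

\end{thebibliography}

\end{document}
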